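\documentclass[oneside, 12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[OT2,T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Ens}{\widetilde{E}_{\mathrm{ns}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[A divisibility of Agashe and Stein]{A short proof of a divisibility of Agashe and Stein for elliptic curves}
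\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\Q$ be a semi-stable optimal elliptic curve of analytic rank zero. Melistas proved that the product of its Tamagawa numbers, including the one at infinity, and the order of its Shafarevich--Tate group is a multiple of $|E(\Q)_{\tors}|$. We give a short proof which needs neither the classification of rational torsion subgroups nor the component groups of modular Jacobians. A brief additional argument removes the assumption of semi-stability.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve of conductor $N$ with $L(E,1)\neq 0$. By modularity and the theorems of Gross--Zagier and Kolyvagin, the groups $E(\Q)$ and $\Sha(E/\Q)$ are finite (see \cite[Theorem 3.22]{darmon}). Write $c(E)=\prod_p c_p(E)$ for the product of the Tamagawa numbers, $c_\infty(E)$ for the number of components of $E(\mathbb{R})$, and $\Omega(E)$ for the real period. The Birch and Swinnerton-Dyer formula reads
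\begin{equation}\label{bsd}
\frac{L(E,1)}{\Omega(E)}=\frac{|\Sha(E/\Q)|\cdot c(E)}{|E(\Q)_{\tors}|^2}.
\end{equation}
Suppose that $E/\Q$ is optimal, that is, a quotient of $J_0(N)$ by an abelian subvariety, and let $m_E$ be its Manin constant. Agashe and Stein \cite[Page 468]{agashestein} showed that the denominator of the left side of \eqref{bsd} divides $c_\infty(E)\cdot m_E\cdot|E(\Q)_{\tors}|$. This led them to the following prediction.

\begin{conjecture}\label{conj}
If $E/\Q$ is optimal and $L(E,1)\ne0$, then $c_\infty(E)\cdot m_E\cdot|\Sha(E/\Q)|\cdot c(E)$ is a multiple of $|E(\Q)_{\tors}|$.
\end{conjecture}

The purpose of this article is to give a simpler proof of the semi-stable case, which is due to Melistas \cite[Theorem 1.3]{melistas}.

\begin{theorem}[Melistas]\label{main}
For every semi-stable optimal elliptic curve $E/\Q$ with $L(E,1)\neq0$,
\[
|E(\Q)_{\tors}| \quad\text{divides}\quad c_\infty(E)\cdot|\Sha(E/\Q)|\cdot c(E).
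\]
\end{theorem}

The idea is to disregard the structure of $E(\Q)_{\tors}$ and to study only the subgroup $T_0$ of torsion points whose reduction is nonsingular at every prime. The index of $T_0$ divides $c(E)$ for a trivial reason, and the points of $T_0$ are so constrained that a computation by hand shows that $|T_0|$ divides $3c_\infty(E)$. The factor $3$ is needed only for the curves $y^2+axy+y=x^3$. If such a curve has two primes of split multiplicative reduction, then the cubic characters ramified at those primes give an element of order $3$ in $\Sha(E/\Q)$. If it has only one, then comparison with an eta quotient shows that $y$ becomes a cube on $X_0(N)$, up to a constant, so the curve is not optimal.

The same method gives a sharper form of the second theorem of Melistas \cite[Theorem 1.4]{melistas}, which concerns arbitrary curves. It is not needed for Theorem \ref{main}. All labels refer to the tables of Cremona \cite{cremona}.

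\begin{theorem}\label{general}
Let $E/\Q$ be an elliptic curve for which $|E(\Q)_{\tors}|$ does not divide $c_\infty(E)\cdot c(E)$.
\begin{enumerate}[label=(\roman*)]
\item If $E(\Q)_{\tors}\not\cong\Z/2\Z,\ \Z/3\Z$, then $E$ is one of 11a3, 14a4, 14a6, 15a7, 15a8, 17a4, 21a4, 24a4.
\item If $E(\Q)_{\tors}\cong\Z/2\Z$, then $E$ is one of 39a4, 48a4, 55a4, 64a4.
\item Suppose that $E(\Q)_{\tors}\cong\Z/3\Z$, $L(E,1)\ne0$, and $3\nmid|\Sha(E/\Q)|$. Then either $E$ is one of 27a3, 27a4, 54a3, or $E$ is a non-optimal semi-stable curve with good reduction at $3$ and exactly one prime of split multiplicative reduction.
\end{enumerate}
\end{theorem}

\begin{remark}
No curve listed in Theorem \ref{general} is optimal. Hence Conjecture \ref{conj} holds for all optimal elliptic curves, even without the factor $m_E$.
\end{remark}

The proof of Theorem \ref{main} in \cite{melistas} runs through Mazur's list of torsion subgroups, relying on the results of Lorenzini \cite{lorenzini} and of Byeon, Kim, and Yhee \cite{bky} for many of them. For the group $\Z/3\Z$ it uses the behavior of Tamagawa numbers under isogeny, root numbers, the classification of curves of prime conductor with a point of order $3$, a description of that point by a cuspidal divisor \cite{dummigan, byeonyhee}, and the component groups of $J_0(N)$. We use none of these. Apart from modularity and the finiteness recalled above, our proof of Theorem \ref{main} needs only standard facts on elliptic and modular curves, stated where they occur, and the discriminants of six optimal curves. A recent preprint \cite{openai} announces a proof of \eqref{bsd} itself. Together with \cite{agashestein} and the equality $m_E=1$ for semi-stable curves \cite{cesnavicius}, that far deeper statement also implies Theorem \ref{main}; it plays no role here.

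Several ideas come from earlier work. Playing torsion points against component groups is the theme of \cite{lorenzini} and \cite{melistas}, and our model for a point of order $2$ is the one used in \cite{mestreoesterle} and \cite{melistas}. The alternative between $3$-torsion in $\Sha$ and non-optimality appears in \cite{bky} and \cite{melistas}. Proposition \ref{sha} is a standard kind of descent by isogeny (compare \cite{fisher}). The statement of Proposition \ref{onesplit} is known: it is essentially \cite[Proposition 4.3]{melistas}, which rests on the work of Byeon and Yhee \cite{byeonyhee} on a conjecture of Stein and Watkins. Our proof of it takes its eta quotient from Dummigan \cite{dummigan} and from \cite{byeonyhee}, and it detects $3$-torsion divisor classes by logarithmic differentials in characteristic $3$, as in Mazur \cite[Chapter II]{mazur}. What we add is the organization of the whole proof around $T_0$, and the direct comparison of $y$ with the eta quotient at two cusps.

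In Section \ref{sec2} we bound $T_0$, which settles Theorem \ref{main} away from the prime $3$. Section \ref{sec3} constructs elements of $\Sha(E/\Q)$, and Section \ref{sec4} completes the proof of Theorem \ref{main}. Theorem \ref{general} is proved in Section \ref{sec5}.

\section{Case of torsion prime to $3$}\label{sec2}

Let $E/\Q$ be an elliptic curve, given by a global minimal equation
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
\]
with the usual invariants $b_2,b_4,b_6,c_4,\Delta$. We have $c_\infty(E)=2$ if $\Delta>0$, and $c_\infty(E)=1$ otherwise. For a prime $p$, let $E_0(\Q_p)$ be the group of points with nonsingular reduction; its index in $E(\Q_p)$ is $c_p(E)$. Reduction is a homomorphism $E_0(\Q_p)\to\Ens(\F_p)$. The target is cyclic of order $p-1$, $p+1$, or $p$ when the reduction is split multiplicative, nonsplit multiplicative, or additive, respectively. Define
\[
T_0=\{P\in E(\Q)_{\tors} : P\in E_0(\Q_p)\text{ for every prime }p\}.
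\]

\underline{Observation 1:} The group $E(\Q)_{\tors}/T_0$ embeds in $\prod_p E(\Q_p)/E_0(\Q_p)$. Hence $|E(\Q)_{\tors}|$ divides $|T_0|\cdot c(E)$.

\underline{Observation 2:} A nonzero rational torsion point $P$ has integer coordinates, unless it has order $2$ and $4x(P)$ is an odd integer (see \cite[Theorem VII.3.4]{aec}). Hence $T_0\to\Ens(\F_p)$ is injective for odd $p$, and for $p=2$ its kernel is killed by $2$.

\begin{lemma}\label{odd}
The odd part $n$ of $|T_0|$ is $1$, $3$, or $5$. If $n=5$, then $\Delta=-11$. If $n=3$, then $E/\Q$ has a minimal equation
\begin{equation}\label{Ea}
y^2+axy+y=x^3,\qquad a\in\Z.
\end{equation}
\end{lemma}

\begin{proof}
By Observation 2 we have $n\le|\Ens(\F_2)|\le5$. Suppose that $n>1$ and take $P\in T_0$ of order $n$. It is integral and has order $n$ modulo every prime. Translate it to $(0,0)$. Then $-P=(0,-a_3)$ differs from $P$ modulo every prime, so $a_3=\pm1$. After changing the sign of $y$ if necessary and substituting $y+a_4x$ for $y$, the minimal equation becomes
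\[
y^2+a_1xy+y=x^3+a_2x^2,\qquad\text{with } -2P=(-a_2,0).
\]
If $n=3$, then $a_2=0$. If $n=5$, then $-2P$ differs from $P$ modulo every prime, so $a_2=\pm1$. Adding $-P$ and $-2P$ gives $x(3P)=1-a_1a_2$, and this must equal $x(2P)=-a_2$. Thus $(a_1,a_2)$ is $(0,-1)$ or $(2,1)$, and in both cases $\Delta=-11$.
\end{proof}

\begin{lemma}\label{even}
If $E/\Q$ is semi-stable and the $2$-part of $|T_0|$ does not divide $c_\infty(E)$, then $\Delta\in\{-63,-55,-39,-15,15,17\}$.
\end{lemma}

\begin{proof}
Since $X_0(1)$ and $X_0(2)$ have genus $0$, there is an odd prime of bad reduction, and so $T_0$ is cyclic by Observation 2. Therefore $T_0$ contains a point $P$ of order $2$, and either $\Delta<0$ or $P=2Q$ with $Q\in T_0$.

The integer $\xi=4x(P)$ is a root of $F(X)=X^3+b_2X^2+8b_4X+16b_6$. The substitution $X=4x-\xi$, $Y=8y+4a_1x+4a_3$, which is invertible over $\Z[1/2]$, gives
\[
Y^2=F(X+\xi)=X(X^2+AX+B),\qquad 2^8\Delta=B^2(A^2-4B),
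\]
with $A,B\in\Z$. No odd prime divides $B$, because $P$ has nonsingular reduction. If $P$ is not integral, then $\xi$ and $B=F'(\xi)$ are odd, so $B=\pm1$. If $P$ is integral, we may assume that $P=(0,0)$ on the minimal equation. Then $a_3=a_6=0$, and nonsingular reduction forces $a_4=\pm1$, so $B=16a_4=\pm16$. In this case $A$ is odd, since $\Delta=A^2-4B$ and $c_4=A^2-3B$ are not both even.

Suppose that $\Delta<0$, so that $A^2<4B$. The value $B=1$ would give $|\Delta|<1$. Hence $B=16$ and $\Delta=A^2-64\in\{-63,-55,-39,-15\}$.

Suppose that $P=2Q$, and write $(X(Q),Y(Q))=(s,st)$. The duplication formula gives $B=s^2$. It follows that $t^2=A+2s$ and
\[
2^8\Delta=s^4t^2(t^2-4s).
\]
As $Q$ has order $4$ modulo every odd prime, $t^2$ is a power of $4$. If $s=\pm4$, then $A$ is odd, so $t^2=1$ and $\Delta\in\{-15,17\}$. Let $s=\pm1$. By Observation 2 the reduction of $Q$ in $\Ens(\F_2)$ has even order, so the reduction at $2$ is not multiplicative and $\Delta$ is odd. Then $\ord_2(t^2(t^2\mp4))=8$, which gives $t^2=64$ and $\Delta\in\{15,17\}$.
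\end{proof}

\begin{proposition}\label{bound}
If $E/\Q$ is semi-stable and optimal, then $|T_0|$ divides $3c_\infty(E)$.
\end{proposition}

\begin{proof}
Otherwise $\Delta$ is one of the seven numbers in Lemmas \ref{odd} and \ref{even}, so $N$ is one of the six numbers below. For each of them there is only one optimal curve, and its discriminant is as shown \cite[Table 1]{cremona}.
\[
\begin{array}{c|cccccc}
N&11&15&17&21&39&55\\ \hline
\Delta&-11^5&15^4&-17^4&63^2&39^2&55^2
\end{array}
\]
None of the seven numbers occurs.
\end{proof}

\section{Case of $3$-torsion}\label{sec3}

In this section $E/\Q$ has a minimal equation of the form \eqref{Ea}, so that
\[
\Delta=(a-3)(a^2+3a+9).
\]
The point $P=(0,0)$ has order $3$, and $\dv(y)=3(P)-3(O)$. Modulo every prime $r$ the point $P$ is nonsingular and nonzero, so
\begin{equation}\label{three}
3\ \text{ divides }\ |\Ens(\F_r)|.
\end{equation}
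Consequently a prime $r\mid\Delta$ is of split multiplicative, nonsplit multiplicative, or additive reduction according as $r\equiv1$, $2$, or $0\pmod 3$. We call primes of the first kind \emph{split}. The integer $a^2+3a+9=\frac14((2a+3)^2+27)$ is odd and larger than $1$, and $-3$ is a square modulo each of its prime factors. Hence
\begin{equation}\label{factor}
\text{every prime factor $p\neq3$ of $a^2+3a+9$ is split.}
\end{equation}
For a prime $p$, let $\iota_p\colon H^1(\Q_p,\langle P\rangle)\to H^1(\Q_p,E)$ be the natural map.

\begin{proposition}\label{sha}
We have $\iota_p=0$ for every split prime $p$. If $E(\Q)$ is finite and $\iota_p=0$ for two distinct primes $p\not\equiv2\pmod3$, then $\Sha(E/\Q)$ has an element of order $3$.
\end{proposition}

\begin{proof}
Let $p$ be split. The Tate uniformization $\overline{\Q}_p^\times\to E(\overline{\Q}_p)$ is Galois equivariant and maps $\Z_p^\times$ isomorphically onto $E_0(\Q_p)$ (see \cite[Sections V.3--V.5]{ataec}). So the inclusion of $\langle P\rangle$ in $E(\overline{\Q}_p)$ factors through $\overline{\Q}_p^\times$, and $\iota_p=0$ by Hilbert's Theorem 90.

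Now let $p_1,p_2$ be primes as in the second statement. For each $i$ there is a cyclic cubic field ramified only at $p_i$. The characters of these two fields generate a subgroup $V$ of order $9$ in $H^1(\Q,\langle P\rangle)=\mathrm{Hom}(\mathrm{Gal}(\overline{\Q}/\Q),\Z/3\Z)$. The image in $H^1(\Q,E)$ of any element of $V$ is locally trivial. At $p_1$ and $p_2$ this is the hypothesis, and at infinity it holds because $3$ is odd. At any other prime $r$ the cocycle is unramified with values in $E_0$, and
\[
H^1\bigl(\mathrm{Gal}(\Q_r^{\mathrm{unr}}/\Q_r),E_0(\Q_r^{\mathrm{unr}})\bigr)=0
\]
by Lang's theorem (see \cite[Proposition I.3.8]{milne} and its proof). Thus $V$ maps to $\Sha(E/\Q)$.

Let $\phi\colon E\to E'=E/\langle P\rangle$ be the quotient map. The kernel of $H^1(\Q,\langle P\rangle)\to H^1(\Q,E)$ is $E'(\Q)/\phi(E(\Q))$, a quotient of $E'(\Q)/3E'(\Q)$. Since $E'(\Q)$ is finite, the latter group has the same order as $E'(\Q)[3]$, which is at most $3$ by the Weil pairing. So the image of $V$ is nonzero.
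\end{proof}

\section{Semi-stable optimal curves}\label{sec4}

Let $E/\Q$ have conductor $N$ and newform $f=\sum_{n\ge1}\alpha_nq^n$. If $E/\Q$ is optimal, then there is a modular parametrization $\pi\colon X_0(N)\to E$ over $\Q$ for which $\pi^*\colon\mathrm{Pic}^0(E)\to J_0(N)$ is injective, because the dual of a surjection with connected kernel is injective. We will use the following standard facts, in which $N$ is square-free and prime to $3$.

\begin{enumerate}[label=(\Alph*)]
\item Let $r_\delta$, for $\delta\mid N$, be even integers with $\sum r_\delta=0$ and $\sum\delta r_\delta\equiv\sum(N/\delta)r_\delta\equiv0\pmod{24}$. Then $\prod\eta(\delta z)^{r_\delta}$ lies in $\Q(X_0(N))$. Its divisor is supported on the cusps $1/c$, for $c\mid N$, and its order at $1/c$ is $\frac{N}{24c}\sum_\delta\gcd(c,\delta)^2r_\delta/\delta$ (see \cite[Section 3.2]{ligozat}).
\item The curve $X_0(N)$ has a smooth proper model $\mathcal X$ over $\Z_{(3)}$ with geometrically irreducible fibers, whose completion along the cusp $\infty$ is given by $\Z_{(3)}[[q]]$ (see \cite{delignerapoport}).
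\item For an abelian variety over $\Q$ with good reduction at $3$, reduction modulo $3$ is injective on all rational torsion points, including those of order $3$ (see \cite[Appendix]{katz}).
\end{enumerate}

\begin{proposition}\label{onesplit}
A semi-stable elliptic curve $E/\Q$ with a minimal equation \eqref{Ea} and exactly one split prime $p$ is not optimal.
\end{proposition}

\begin{proof}
Write $N=pM$. By Section \ref{sec3}, we have $p\equiv1\pmod3$, and every prime factor of $M$ is congruent to $2$ modulo $3$. Let $\sigma$ be the sum of divisors function, and set
\[
u=\prod_{d\mid M}\left(\frac{\eta(pdz)}{\eta(dz)}\right)^{8}=\prod_{\delta\mid N}\eta(\delta z)^{r_\delta},\qquad e=\frac{(p-1)\sigma(M)}{3}.
\]
Here $\sum\delta r_\delta=24e$ and $\sum(N/\delta)r_\delta=-24e$. By (A), the function $u$ lies in $\Q(X_0(N))$ and has order $\pm e$ at every cusp. Its $q$-expansion lies in $q^e(1+q\Z[[q]])$.

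\begin{claim}\label{claim1}
We have $3\mid e$ and $du/u\equiv-f\,dq/q\pmod 3$.
\end{claim}

If $M>1$, then $3\mid\sigma(M)$. If $M=1$, then $\pm\Delta$ is a power of $p$. The factors $a-3$ and $a^2+3a+9=(a-3)(a+6)+27$ of $\Delta$ are then coprime, so $a-3=\pm1$ and $p$ is $19$ or $37$. In all cases $3\mid e$.

Next, $\delta r_\delta\equiv\mu(\delta)\pmod3$ for every $\delta\mid N$, where $\mu$ is the M\"obius function. Therefore
\[
\frac qu\frac{du}{dq}=e-\sum_{\delta\mid N}\delta r_\delta\sum_{n\ge1}\sigma(n)q^{\delta n}\equiv-\sum_{\delta\mid N}\mu(\delta)\sum_{n\ge1}\sigma(n)q^{\delta n}\pmod3.
\]
The Dirichlet series of the last double sum is $\zeta(s)\zeta(s-1)\prod_{r\mid N}(1-r^{-s})$. Its Euler factors agree modulo $3$ with those of $L(f,s)$, because \eqref{three} says that $\alpha_r\equiv r+1$ for primes $r\nmid N$ and $\alpha_r\equiv r$ for primes $r\mid N$. This proves Claim \ref{claim1}.

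\medskip
Let $\pi\colon X_0(N)\to E$ be any modular parametrization over $\Q$, and put $g=y\circ\pi$.

\begin{claim}\label{claim2}
We have $g=Cu^kh^3$ for some $C\in\Q^\times$, $k\in\{0,1,2\}$, and $h\in\Q(X_0(N))$.
\end{claim}

The curve $E$ has good reduction at $3$. By the N\'eron mapping property, $\pi$ extends to a morphism from $\mathcal X$ to the model \eqref{Ea} over $\Z_{(3)}$, and this morphism is surjective since $\mathcal X$ is proper. Hence $g$ reduces to a nonzero function on $\mathcal X_{\F_3}$. So does $u$, in view of its $q$-expansion. The invariant differential $\omega=dy/(3x^2-ay)$ pulls back to $mf\,dq/q$ with $m\in\Z_{(3)}$. Modulo $3$ we have $dy/y=-a\omega$, so Claim \ref{claim1} gives
\[
\frac{dg}{g}=am\,\frac{du}{u}\qquad\text{on }\mathcal X_{\F_3}.
\]
Choose $k\equiv am\pmod3$. The reduction of $g/u^k$ has differential zero, so it is a cube in the function field of $\mathcal X_{\F_3}$. On the other hand, since $3\mid e$ and $\dv(y)=3(P)-3(O)$, we have $\dv(g/u^k)=3D$ for a $\Q$-rational divisor $D$ on $X_0(N)$. The class of $D$ is thus a point of $J_0(N)(\Q)[3]$ whose reduction is zero. By (C), we have $D=\dv(h)$ for some $h$. This proves Claim \ref{claim2}.

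\medskip
We now show that $k=0$. Order $\Z^2$ lexicographically, and define a valuation $v$ on $\Q(X_0(N))$ through the leading term of the $q$-expansion:
\[
v(\gamma q^n+\cdots)=(n,\ord_p\gamma)\in\Z^2.
\]
Any solution of $y(y+ax+1)=x^3$ in this field with $y\neq0$ satisfies $v(y)\in3\Z^2$. Indeed, if $v(y)>0$, then $v(x)>0$ and so $v(y)=3v(x)$. If $v(y)<0$, then $2v(y)=3v(x)$, as on any integral Weierstrass equation. Let $w\colon z\mapsto-1/(Nz)$ be the Fricke involution, which is defined over $\Q$. The maps $\pi$ and $\pi\circ w$ give two such solutions, so $v(g)$ and $v(g\circ w)$ lie in $3\Z^2$. By Claim \ref{claim2},
\[
k\bigl(v(u)-v(u\circ w)\bigr)\in3\Z^2.
\]
The identity $\eta(-1/z)^8=z^4\eta(z)^8$ gives $u\circ w=p^{-4\tau}u^{-1}$, where $\tau$ is the number of divisors of $M$. Hence $v(u)-v(u\circ w)=(2e,4\tau)$. Since $\tau$ is a power of $2$, we get $k=0$.

Thus $g=Ch^3$, and $\pi^*((P)-(O))=\dv(h)$ is principal. So $\pi^*$ is not injective. As $\pi$ was arbitrary, $E/\Q$ is not optimal.
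\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Observation 1 it suffices to show that $|T_0|$ divides $c_\infty(E)\cdot|\Sha(E/\Q)|$. By Proposition \ref{bound}, it remains only to show that if $3$ divides $|T_0|$, then $3$ divides $|\Sha(E/\Q)|$. In that case $E/\Q$ has a minimal equation \eqref{Ea} by Lemma \ref{odd}, and $3\nmid\Delta$ by semi-stability. There is a split prime by \eqref{factor}, and a second one by Proposition \ref{onesplit}. Since $E(\Q)$ is finite, Proposition \ref{sha} gives an element of order $3$ in $\Sha(E/\Q)$.
\end{proof}

\section{Arbitrary elliptic curves}\label{sec5}

\begin{proof}[Proof of Parts $(i)$ and $(ii)$ of Theorem \ref{general}]
By Observation 1, $|T_0|$ does not divide $c_\infty(E)$. Assume first that it does not divide $3c_\infty(E)$ either. If $E/\Q$ is semi-stable, then $\Delta$ is one of the seven numbers in Lemmas \ref{odd} and \ref{even}. By \cite[Table 1]{cremona}, the semi-stable curves with these discriminants for which $|E(\Q)_{\tors}|$ does not divide $c_\infty(E)$ are 11a3, 15a7, 15a8, 17a4, 21a4, 39a4, and 55a4.

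If $E/\Q$ is not semi-stable, then $\Delta\ne-11$, so the $2$-part of $|T_0|$ does not divide $c_\infty(E)$. By Observation 2, the prime of additive reduction must be $2$. Then $a_1$ and $b_2$ are even, so the polynomial $F$ in the proof of Lemma \ref{even} has no odd root, and all nonzero torsion points are integral. Hence $T_0\cong\Ens(\F_2)\cong\Z/2\Z$ and $\Delta<0$. Moving the generator of $T_0$ to $(0,0)$ and completing the square gives $y^2=x^3+a_2x^2\pm x$, with $\Delta=16(a_2^2\mp4)<0$. These are the curves 24a4, 48a4, and 64a4.

Assume now that $|T_0|$ divides $3c_\infty(E)$. Then $3$ divides $|T_0|$, and $E/\Q$ has a minimal equation \eqref{Ea}. A rational point of order $2$ satisfies $2y+ax+1=0$ and $x^3=-y^2$, so it is $(-t^2,t^3)$ for a rational root $t$ of $2t^3-at^2+1$. Then $t\in\{\pm1,\pm\frac12\}$, and as $a\neq3$ we get $a=-1$ or $5$. These are the curves 14a4 and 14a6. For all other $a$ the group $E(\Q)_{\tors}$ has odd order. Let $R$ be a torsion point outside $\langle P\rangle$. If a prime divided the integer $x(R)$, then one of $R\pm P$ would reduce to $O$ modulo that prime, contrary to Observation 2. So $x(R)=\pm1$. Hence $|E(\Q)_{\tors}|\le7$, and therefore $E(\Q)_{\tors}\cong\Z/3\Z$.

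Among the twelve curves found, 39a4, 48a4, 55a4, and 64a4 have torsion subgroup of order $2$, and the others have torsion subgroup of order at least $4$.
\end{proof}

\begin{proof}[Proof of Part $(iii)$ of Theorem \ref{general}]
Here $3\nmid c(E)$, so $|T_0|=3$ and $E/\Q$ has a minimal equation \eqref{Ea}. If $3\nmid a$, then $E/\Q$ is semi-stable with good reduction at $3$. It has exactly one split prime by \eqref{factor} and Proposition \ref{sha}, and it is not optimal by Proposition \ref{onesplit}.

Suppose that $3\mid a$, so that the reduction at $3$ is additive. We show that $\iota_3=0$. By Tate local duality (see \cite[Sections I.2 and I.3]{milne}), $\iota_3$ is dual to the connecting homomorphism
\[
E(\Q_3)\longrightarrow H^1(\Q_3,\mu_3)=\Q_3^\times/(\Q_3^\times)^3
\]
of the isogeny dual to $\phi$. This homomorphism sends $R\ne O,P$ to the class of $y(R)$ (see \cite[Exercise 10.1]{aec}). It kills $-P=(0,-1)$. It also kills the kernel of reduction, because there $x^3/y^2=1+ax/y+1/y$ lies in $1+9\Z_3$ and so is a cube. Together these generate $E_0(\Q_3)$, whose index is prime to $3$. So the homomorphism is trivial, and $\iota_3=0$.

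Proposition \ref{sha} now shows that there is no split prime. Write $a=3t$. By \eqref{factor}, the number $t^2+t+1$ is a power of $3$. It is never divisible by $9$, so it equals $1$ or $3$. Since $a\neq3$, we get $a=0$, $-6$, or $-3$, which are the curves 27a3, 27a4, and 54a3.
\end{proof}

\end{document}
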